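\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
\def\@oddfoot{\centerline{\thepage}}\let\@evenfoot\@oddfoot}
\makeatother

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
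\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Fro}{\mathrm{Fro}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ECTFF}{{\operatorname{ECTFF}}}
\newcommand{\EITFF}{{\operatorname{EITFF}}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Harmonic Grassmannian codes without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equi-isoclinic tight fusion frames (EITFFs) are optimal packings of subspaces.
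Fickus, Iverson, Jasper and Mixon proved that there are harmonic EITFFs made of $Q$ planes in $\bbC^{Q-1}$ when $Q$ is an odd prime power, of $Q$ planes in $\bbC^Q$ when $Q\geq4$ is a prime power, and of eleven $3$-spaces in $\bbR^{11}$.
Their proof uses a matrix-valued Fourier transform, Gauss sums and, in the last case, a long calculation with $55$th roots of unity.
We give a short, elementary proof of all three results and of their equichordal companions.
Each code consists of the translates of one space of functions on a finite field.
Symmetry makes it tight and leaves a single pair of subspaces to examine.
For the planes, this takes one change of variables.
For the code in $\bbR^{11}$, it takes two lists of nine residues modulo $5$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider $N>1$ subspaces of $\bbC^D$, each of dimension $R$, where $D\leq NR$.
If the columns of $\bfPhi_n$ are an orthonormal basis for the $n$th subspace, then the \textit{Welch bound}~\cite{Welch74,ConwayHS96,DhillonHST08} reads
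\begin{equation*}
\max_{m\neq n}\norm{\bfPhi_m^*\bfPhi_n^{}}_2^2
\geq\tfrac1R\max_{m\neq n}\norm{\bfPhi_m^*\bfPhi_n^{}}_\Fro^2
\geq\tfrac{NR-D}{D(N-1)}.
\end{equation*}
The last two quantities agree exactly when the subspaces form an \textit{equichordal tight fusion frame}, written $\ECTFF(D,N,R)$.
All three agree exactly when they form an \textit{equi-isoclinic tight fusion frame}, written $\EITFF(D,N,R)$.
These are optimal Grassmannian codes for the chordal and spectral distances, respectively.

EITFFs are hard to come by, especially when $R$ does not divide $D$.
Et-Taoui~\cite{EtTaoui18} found a real $\EITFF(Q,Q,2)$ for each prime power $Q\equiv1\bmod4$; see also~\cite{BlokhuisBE18}.
Fickus, Iverson, Jasper and Mixon~\cite{FickusIJM23} went considerably further by studying \textit{harmonic} codes, which are orbits of finite abelian groups.
Their main result, Theorems~4.1--4.3 of~\cite{FickusIJM23}, is that the following harmonic codes exist, where $Q$ is any prime power:
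\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
an $\ECTFF(Q-1,Q,R)$ and an $\ECTFF(Q,Q,R)$ for $1\leq R\leq Q-1$, the former being real if $R=2$ and $Q\equiv1\bmod4$;
\item
an $\EITFF(Q-1,Q,2)$ if $Q$ is odd, and an $\EITFF(Q,Q,2)$ if $Q\geq4$, the latter being real if $Q\equiv1\bmod4$;
\item
a real $\EITFF(11,11,3)$.
\end{enumerate}

The proof in~\cite{FickusIJM23} first characterizes harmonic codes through the Fourier transform of a sequence of projections, and then tests particular projections by means of Gauss sums.
Part (c) is by far the hardest.
It occupies an appendix, which derives algebraic relations among four Gauss sums by expanding them in the $55$th cyclotomic field.
We know of two other approaches, each of which gives part of the result.
The parameters in (b) can be obtained by building a signature matrix from a complex conference matrix and computing its square~\cite[Section~5]{FickusIJM23};
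Fallon and Iverson~\cite{FallonI26} have recently used this to reach orders that are not prime powers.
A code as in (c) also arises from an irreducible representation of $\PSL(2,11)$ of degree $11$, with the verification left to software~\cite[Section~3.2]{FickusIJM24}.

In this paper, we prove (a), (b) and (c) with one construction, using only linear algebra and the fact that $\bbF_Q^\times$ is cyclic.
The codes are those of~\cite{FickusIJM23}, up to unitary equivalence.
Our observation is that the Gauss sums come from diagonalizing the group action, and are absent if the group acts by translation instead.
For example, we will see that the code in (c) consists of the cyclic shifts of the span of
\begin{equation}
\label{eq.preview}
\bff=(0,1,1,\zeta^4,\zeta,\zeta^2,\zeta^4,\zeta^3,\zeta,\zeta^3,\zeta^2),
\end{equation}
its conjugate, and a vector whose last ten entries are equal.
Here $\zeta$ is a primitive fifth root of unity, and no eleventh root of unity is needed.

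After fixing notation in Section~2, we show in Section~3 that translates of this kind always form an ECTFF (Theorem~\ref{thm.translates}).
In Section~4, we deduce (a), (b) and (c) as Theorems~\ref{thm.ECTFF}, \ref{thm.planes} and~\ref{thm.eleven}.
The general characterization of harmonic codes in~\cite{FickusIJM23} is not used, and we do not reprove it.
Section~5 is not needed for existence.
There we recover the explicit formula that accompanies (c) in~\cite{FickusIJM23} (Theorem~\ref{thm.formula}), and note a small correction to its statement.

\section{Preliminaries}

Inner products are linear in the second argument.
Given orthonormal bases for two $R$-dimensional subspaces, their \textit{cross-Gram matrix} is the $R\times R$ matrix of inner products between the first basis and the second.
Its singular values are the cosines of the \textit{principal angles} between the subspaces.
They do not depend on the bases or on the order of the pair, and are unchanged when one unitary is applied to both subspaces.
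The pair is \textit{isoclinic} if its principal angles are equal, that is, if its cross-Gram matrix is a scalar multiple of a unitary.

A sequence of $N$ subspaces of dimension $R$ in a $D$-dimensional Hilbert space $\calV$ is a \textit{tight fusion frame} for $\calV$ if their orthogonal projections sum to a multiple of the identity on $\calV$.
It is an $\ECTFF(D,N,R)$ if, in addition, the cross-Gram matrices of all pairs with distinct indices have the same Frobenius norm.
It is an $\EITFF(D,N,R)$ if these pairs are moreover isoclinic.
It is \textit{harmonic} if it has the form $\set{\pi(g)\calU}_{g\in\calG}$ for a unitary representation $\pi$ of a finite abelian group $\calG$ on $\calV$.
It is \textit{real} if bases can be chosen that make all of its cross-Gram matrices real, in which case it can be realized in $\bbR^D$.
This holds whenever its members are spaces of functions that are closed under complex conjugation, since such spaces have real orthonormal bases.

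Throughout, $Q$ is a prime power and $\bbC^{\bbF_Q}$ is the space of complex functions on $\bbF_Q$, with orthonormal basis $\set{\bfdelta_x}_{x\in\bbF_Q}$.
We write $\bfone$ for the all-ones function and $\bfT_t$ for translation by $t$, so that $(\bfT_t\bff)(x)=\bff(x-t)$.
We extend each character $\chi$ of $\bbF_Q^\times$ to $\bbF_Q$ by $\chi(0):=0$.
The $Q-2$ nontrivial characters are then orthogonal to each other and to $\bfone$.
If $Q$ is even, none of them is real.
If $Q$ is odd, exactly one is real, namely the Legendre symbol $\lambda$, and $\lambda(-1)=1$ when $Q\equiv1\bmod4$.

\section{Equichordal tight fusion frames of translates}

We begin with a space of functions that is invariant under enough dilations, adjoin one vector to it, and translate.

\begin{definition}
\label{def.translates}
Let $1\leq R\leq Q-1$.
An $(R-1)$-dimensional subspace $\calW$ of $\set{\bfdelta_0,\bfone}^\perp\subseteq\bbC^{\bbF_Q}$ is \textit{admissible} if it is invariant under the dilations $\bfdelta_x\mapsto\bfdelta_{kx}$ for all $k$ in a subgroup $\calK$ of $\bbF_Q^\times$, where either
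\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
$\calK=\bbF_Q^\times$, or
\item
$\calK\cup(-\calK)=\bbF_Q^\times$ and $\calW$ is closed under conjugation.
\end{enumerate}
Given such a space and a choice of $C\in\set{0,R}$, put
\begin{equation*}
a:=\sqrt{\tfrac{Q-C}{Q-1}},
\qquad
\bfu:=a(\bfdelta_0-\tfrac1Q\bfone)+\tfrac{\sqrt C}{Q}\bfone,
\qquad
\calU_t:=\bfT_t(\Span\set{\bfu}+\calW),\quad t\in\bbF_Q.
\end{equation*}
\end{definition}

The vectors $\bfdelta_t-\frac1Q\bfone$ are orthogonal to $\bfone$, have squared norm $\frac{Q-1}Q$, and have pairwise inner products $-\frac1Q$.
Therefore
\begin{equation}
\label{eq.u}
\norm{\bfu}=1,
\qquad
\ip{\bfu}{\bfone}=\sqrt C,
\qquad
\ip{\bfu}{\bfT_1\bfu}=\tfrac{C-1}{Q-1},
\qquad
\ip{\bfT_t\bfu}{\bff}=a\bff(t)\quad\forall\,\bff\in\bfone^\perp.
\end{equation}
In particular, $\bfu$ is orthogonal to $\calW$, and so each $\calU_t$ has dimension $R$.

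\begin{example}
Let $Q=5$ and $C=0$, and let $\calW$ be spanned by $\bfv=\frac12(0,1,\rmi,-\rmi,-1)$, a normalized character.
Then $\bfu=\frac1{\sqrt{20}}(4,-1,-1,-1,-1)$.
The bases $(\bfu,\bfv)$ for $\calU_0$ and $(\bfT_1\bfu,-\bfT_1\bfv)$ for $\calU_1$ have cross-Gram matrix
$\frac14\bigl[\begin{smallmatrix}-1&\sqrt5\\\sqrt5&1\end{smallmatrix}\bigr]$,
so these two planes are isoclinic.
By the next result, this alone makes $\set{\calU_t}_{t\in\bbF_5}$ an $\EITFF(4,5,2)$.
\end{example}

\begin{theorem}
\label{thm.translates}
The subspaces $\set{\calU_t}_{t\in\bbF_Q}$ of Definition~\ref{def.translates} form a harmonic $\ECTFF(Q-1,Q,R)$ for $\bfone^\perp$ if $C=0$, and a harmonic $\ECTFF(Q,Q,R)$ for $\bbC^{\bbF_Q}$ if $C=R$.
This ECTFF is real if $\calW$ is closed under conjugation, and is an EITFF if $\calU_0$ and $\calU_1$ are isoclinic.
\end{theorem}

The principle behind this result is known.
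Creignou~\cite{Creignou07} obtained ECTFFs from doubly transitive groups, and Theorem~3.1 of~\cite{FickusIJM24} uses transitivity on unordered pairs to reduce equi-isoclinism to a single pair.
In our setting it has a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm.translates}]
Dilation by $k\in\calK$ preserves $\bfu$ and $\calW$, and hence $\calU_0$.
So for any $b\in\bbF_Q$, the permutation matrix $\bfdelta_x\mapsto\bfdelta_{kx+b}$ carries $\calU_t$ onto $\calU_{kt+b}$.
Since $\calK\cup(-\calK)=\bbF_Q^\times$, every two-element subset of $\bbF_Q$ is the image of $\set{0,1}$ under some such map $x\mapsto kx+b$.
Thus every pair of our subspaces has the same principal angles as $\calU_0$ and $\calU_1$.

Let $\bfP_t$ be the projection onto $\calU_t$.
Then $\bfS:=\sum_t\bfP_t$ commutes with these permutation matrices, so its diagonal is constant and each of its other entries equals $\bfS(0,1)$ or $\bfS(1,0)$.
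These two numbers agree: in case (i) we may use the map $x\mapsto1-x$, and in case (ii) $\bfS$ is real and symmetric.
Hence $\bfS$ is a linear combination of $\bfI$ and $\bfone\bfone^*$.
It therefore acts as a scalar $A$ on $\bfone^\perp$, and has $\bfone$ as an eigenvector with eigenvalue
\begin{equation*}
\tfrac1Q\ip{\bfone}{\bfS\bfone}=\norm{\bfP_0\bfone}^2=\abs{\ip{\bfu}{\bfone}}^2=C.
\end{equation*}
If $C=0$, then the subspaces lie in $\bfone^\perp$ and so form a tight fusion frame for it.
If $C=R$, then $QR=\Tr(\bfS)=R+(Q-1)A$ gives $A=R$, and so $\bfS=R\bfI$.
In either case the frame is harmonic, with $\pi(t)=\bfT_t$.
Finally, if $\calW$ is closed under conjugation then so is every $\calU_t$.
\end{proof}

\section{Constructions of harmonic Grassmannian codes}

It remains to choose $\calW$ and, in the equi-isoclinic cases, to write down one cross-Gram matrix.

\subsection{The infinite families}

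We start with (a), where we obtain real codes in more cases than are stated in~\cite{FickusIJM23}.

\begin{theorem}
\label{thm.ECTFF}
Let $Q$ be a prime power and let $1\leq R\leq Q-1$.
Then there exist a harmonic $\ECTFF(Q-1,Q,R)$ and a harmonic $\ECTFF(Q,Q,R)$.
Both can be taken to be real if $Q$ or $R$ is odd.
\end{theorem}

\begin{proof}
A character is an eigenvector of every dilation.
So any $R-1$ of the $Q-2$ nontrivial characters span an admissible space, and Theorem~\ref{thm.translates} applies.
The nontrivial characters fall into conjugate pairs, with $\lambda$ left over when $Q$ is odd.
Hence our selection can be made closed under conjugation if $Q$ is odd or $R-1$ is even.
\end{proof}

For (b), we take a single character and let its parity decide the value of $C$.
The only sum involved is the classical one that underlies Paley's conference matrices~\cite{Paley33}.

\begin{theorem}
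\label{thm.planes}
Let $Q$ be a prime power.
If $Q$ is odd, there is a harmonic $\EITFF(Q-1,Q,2)$.
If $Q\geq4$, there is a harmonic $\EITFF(Q,Q,2)$, which can be taken to be real if $Q\equiv1\bmod4$.
\end{theorem}

\begin{proof}
Let $\chi$ be a nontrivial character and put $\varepsilon:=\chi(-1)\in\set{1,-1}$.
Take $\calW=\Span\set{\chi}$ and $C=1+\varepsilon\in\set{0,2}$.
The substitution $y=1-x^{-1}$ gives
\begin{equation*}
\ip{\chi}{\bfT_1\chi}=\sum_{x\neq0}\chi(1-x^{-1})=\sum_{y\neq1}\chi(y)=-1.
\end{equation*}
Let $\bfv:=\chi/\sqrt{Q-1}$.
By this and~\eqref{eq.u}, the bases $(\bfu,\bfv)$ for $\calU_0$ and $(\bfT_1\bfu,\varepsilon\bfT_1\bfv)$ for $\calU_1$ have cross-Gram matrix
\begin{equation*}
\frac1{Q-1}\left[\begin{array}{cc}
\varepsilon&a\sqrt{Q-1}\\
a\sqrt{Q-1}&-\varepsilon
\end{array}\right].
\end{equation*}
Its columns are orthogonal and of equal length.
Theorem~\ref{thm.translates} thus gives a harmonic $\EITFF(Q-1,Q,2)$ if $\varepsilon=-1$, and a harmonic $\EITFF(Q,Q,2)$ if $\varepsilon=1$.
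When $Q$ is odd, a generator of the character group has $\varepsilon=-1$.
When $Q\geq4$, the square of a generator is nontrivial and has $\varepsilon=1$.
When $Q\equiv1\bmod4$, the real character $\lambda$ has $\varepsilon=1$.
\end{proof}

\subsection{The sporadic code}

For (c), we replace the character with a function that is multiplicative only with respect to the squares.

\begin{theorem}
\label{thm.eleven}
A real harmonic $\EITFF(11,11,3)$ exists.
\end{theorem}

\begin{proof}
List the powers of $2$ in $\bbF_{11}$, two at a time:
\begin{equation}
\label{eq.pairs}
\set{1,2},\quad\set{4,8},\quad\set{5,10},\quad\set{9,7},\quad\set{3,6}.
\end{equation}
Let $\zeta$ be a primitive fifth root of unity.
Let $\bff$ vanish at $0$ and equal $1,\zeta,\zeta^2,\zeta^3,\zeta^4$ on these respective pairs, as in~\eqref{eq.preview}.
Since $\sum_x\bff(x)=\sum_x\bff(x)^2=0$, the vectors $\bfone$, $\bff$ and $\overline{\bff}$ are mutually orthogonal.
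Moreover, $\bff(4x)=\zeta\bff(x)$, and $4$ generates the group $\calK=\set{1,4,5,9,3}$, which satisfies $\calK\cup(-\calK)=\bbF_{11}^\times$.
Thus $\calW:=\Span\set{\bff,\overline{\bff}}$ is closed under conjugation and admissible.
Take $C=R=3$, so that $a=2/\sqrt5$.
By Theorem~\ref{thm.translates}, we need only show that $\calU_0$ and $\calU_1$ are isoclinic.

Let $\bfg:=\zeta^{-2}\bfT_1\bff$, where the phase is chosen to make $\bfg(0)=1=\bff(1)$.
The pointwise products $\overline{\bff}\bfg$ and $\bff\bfg$ vanish at $0$ and $1$.
At the other points, our functions are powers of $\zeta$ with the following exponents:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
x&2&3&4&5&6&7&8&9&10\\
\hline
\bff&0&4&1&2&4&3&1&3&2\\
\bfg&3&3&2&4&0&2&1&4&1\\
\hline
\overline{\bff}\bfg&3&4&1&2&1&4&0&1&4\\
\bff\bfg&3&2&3&1&4&0&2&2&3
\end{array}
\end{equation*}
Deleting one copy of $0,1,2,3,4$ from each of the last two rows leaves $1,1,4,4$ and $2,2,3,3$.
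Since the fifth roots of unity sum to zero,
\begin{equation*}
\ip{\bff}{\bfg}=2\alpha,
\quad
\ip{\overline{\bff}}{\bfg}=2\beta,
\qquad\text{where}\quad
\alpha:=\zeta+\zeta^4,
\quad
\beta:=\zeta^2+\zeta^3.
\end{equation*}
Both $\alpha$ and $\beta$ are real.
By this and~\eqref{eq.u}, the bases
$(\bfu,\frac1{\sqrt{10}}\bff,\frac1{\sqrt{10}}\overline{\bff})$ for $\calU_0$ and
$(\bfT_1\bfu,\frac1{\sqrt{10}}\bfg,\frac1{\sqrt{10}}\overline{\bfg})$ for $\calU_1$ have cross-Gram matrix
\begin{equation*}
\bfM=\frac15\left[\begin{array}{ccc}
1&\sqrt2&\sqrt2\\
\sqrt2&\alpha&\beta\\
\sqrt2&\beta&\alpha
\end{array}\right].
\end{equation*}
We have $\alpha+\beta=\alpha\beta=-1$, and so $\alpha^2+\beta^2=3$.
Hence $\bfM^*\bfM=\frac15\bfI$.
\end{proof}

\begin{remark}
For $\zeta=\exp(\pm\frac{2\pi\rmi}5)$, the matrix $\sqrt5\,\bfM$ is the one at which the appendix of~\cite{FickusIJM23} eventually arrives.
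The pairs~\eqref{eq.pairs} are much older.
Together with $\set{\infty,0}$, they are the partition by which Galois described a subgroup of index $11$ in $\PSL(2,11)$; see~\cite{Palfy26}.
This fits with the appearance of that group in~\cite{FickusIJM24}, although our proof makes no use of it.
\end{remark}

\section{Recovering the original formula}

The proof of (a), (b) and (c) is now complete.
Theorem~4.3 of~\cite{FickusIJM23} also gives a formula for an $\EITFF(11,11,3)$, and we close by identifying it with the Fourier transform of the code above.
Gauss sums appear here because the formula is written in terms of them, but we will not have to evaluate any.

Let $\chi$ generate the character group of $\bbF_{11}^\times$, so that $\chi^5=\lambda$ and $\chi(-1)=-1$.
Put $\gamma(x):=\exp(\frac{2\pi\rmi x}{11})$, $z_n:=\ip{\gamma}{\chi^n}$ and $\omega:=z_6/z_1$.
Given real numbers $c$ and $s$ with $c^2+s^2=1$, define
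\begin{equation*}
\bfPsi_0:=\left[\begin{array}{c}1\\0\\0\end{array}\right],
\qquad
\bfPsi_x:=\sqrt{\tfrac{11}{30}}\left[\begin{array}{c}
\sqrt{8/11}\smallskip\\
\chi(x)[c\lambda(x)+\rmi s\omega]\smallskip\\
\overline{\chi(x)}[c\lambda(x)+\rmi s\overline{\omega}]
\end{array}\right],
\quad x\in\bbF_{11}^\times.
\end{equation*}
The \textit{harmonic matrix ensemble} generated by these vectors consists of the $11\times3$ matrices $\set{\bfPhi_t}_{t\in\bbF_{11}}$, where the $x$th row of $\bfPhi_t$ is $\sqrt{3/11}\,\gamma(tx)\bfPsi_x^*$.
In~\cite{FickusIJM23}, $c+\rmi s=\exp(\frac{2\pi\rmi}5)$.
The vectors $\bfPsi_x$ are also multiplied there by a fixed unitary, which only changes the basis within each subspace.

\begin{theorem}
\label{thm.formula}
If $c+\rmi s$ equals $\chi(4)$ or $\overline{\chi(4)}$, then each $\bfPhi_t$ has orthonormal columns, and the column spaces form a real harmonic $\EITFF(11,11,3)$.
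\end{theorem}

\begin{proof}
Replacing $\chi$ by $\overline{\chi}$ turns $z_n$ into $(-1)^n\overline{z_n}$, and hence $\omega$ into $-\overline{\omega}$, $\bfPsi_x$ into $\overline{\bfPsi_x}$, and $\bfPhi_t$ into $\overline{\bfPhi_{-t}}$.
So we may assume that $c+\rmi s=\eta^2$, where $\eta:=\chi(2)$.
Let $a$, $\bfu$, $\bff$ and $\calU_t$ be as in the proof of Theorem~\ref{thm.eleven}, with $\zeta=\eta^{-2}$.
The columns of $\overline{\bfPhi_0}$ are given by
\begin{equation*}
\bfpsi_1=\sqrt{\tfrac3{11}}\,\bfdelta_0+\tfrac{a}{\sqrt{11}}(\bfone-\bfdelta_0),
\qquad
\bfpsi_2=\tfrac1{\sqrt{10}}(c\chi^6+\rmi s\omega\chi),
\qquad
\bfpsi_3(x)=\overline{\bfpsi_2(-x)}.
\end{equation*}
Let $\bfF$ be the unitary matrix with $\bfF(y,x)=\overline{\gamma(xy)}/\sqrt{11}$.
For $n\in\set{1,6}$, a change of variables gives $\bfF\chi^n=z_n\overline{\chi^n}/\sqrt{11}$, and comparing norms gives $\abs{z_n}=\sqrt{11}$.
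Since $\omega z_1=z_6$, we get
\begin{equation*}
\bfF\bfpsi_1=\bfu,
\qquad
\bfF\bfpsi_2=\tfrac{z_6}{\sqrt{11}}\tfrac1{\sqrt{10}}\bfh,
\qquad
\bfF\bfpsi_3=\overline{\bfF\bfpsi_2},
\qquad\text{where}\quad
\bfh(y):=\overline{\chi(y)}[c\lambda(y)+\rmi s].
\end{equation*}
Now $\bfh(4y)=\zeta\bfh(y)$ and $\bfh(1)=\eta^2$, while $\bfh(2)=-\eta^{-3}=\eta^2$ because $\eta^5=-1$.
Thus $\bfh=\eta^2\bff$.
It follows that the columns of $\bfF\overline{\bfPhi_t}=\bfT_{-t}\bfF\overline{\bfPhi_0}$ are an orthonormal basis for $\calU_{-t}$.
This space is closed under conjugation, so the same is true of the columns of $\overline{\bfF}\bfPhi_t$.
As $\overline{\bfF}$ is unitary, the claim follows from the proof of Theorem~\ref{thm.eleven}.
\end{proof}

\begin{remark}
When $c+\rmi s=\exp(\frac{2\pi\rmi}5)$, Theorem~\ref{thm.formula} covers the generator with $\chi(2)=\exp(\frac{2\pi\rmi}{10})$, which is the one treated in the appendix of~\cite{FickusIJM23}, and also its conjugate.
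The statement in the December 2021 version of~\cite{FickusIJM23} allows every generator, but some restriction is necessary.
Indeed, take $\chi(2)=\exp(\frac{6\pi\rmi}{10})$ with the same $c$ and $s$.
Then $\zeta=\exp(\frac{4\pi\rmi}5)$ and $\bfh(2)=\zeta^2\bfh(1)$, so $\bff$ acquires a factor of $\zeta^2$ on the nonsquares.
Redoing the table with this $\bff$ and with $\bfg=\zeta^{-4}\bfT_1\bff$ gives
$\ip{\bff}{\bfg}=1+\zeta^2+2\zeta^4$ and
$\ip{\overline{\bff}}{\bfg}=\zeta+3\zeta^2+2\zeta^3+3\zeta^4$.
These do not sum to $-2$, so the first two columns of the cross-Gram matrix are not orthogonal.
Setting $c+\rmi s:=\chi(4)$ makes the formula valid for all four generators.
\end{remark}

\begin{thebibliography}{WW}

\bibitem{BlokhuisBE18}
A.~Blokhuis, U.~Brehm, B.~Et-Taoui,
Complex conference matrices and equi-isoclinic planes in Euclidean spaces,
Beitr.\ Algebra Geom.\ 59 (2018) 491--500.

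\bibitem{ConwayHS96}
J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane,
Packing lines, planes, etc.: packings in Grassmannian spaces,
Exp.\ Math.\ 5 (1996) 139--159.

\bibitem{Creignou07}
J.~Creignou,
Constructions of Grassmannian simplices,
arXiv:cs/0703036 (2007).

\bibitem{DhillonHST08}
I.~S.~Dhillon, R.~W.~Heath Jr., T.~Strohmer, J.~A.~Tropp,
Constructing packings in Grassmannian manifolds via alternating projection,
Exp.\ Math.\ 17 (2008) 9--35.

\bibitem{EtTaoui18}
B.~Et-Taoui,
Infinite family of equi-isoclinic planes in Euclidean odd dimensional spaces and of complex symmetric conference matrices of odd orders,
Linear Algebra Appl.\ 556 (2018) 373--380.

\bibitem{FallonI26}
K.~Fallon, J.~W.~Iverson,
Conference signals: Applications, existence, and constructions,
arXiv:2610.09169 (2026).

\bibitem{FickusIJM23}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Harmonic Grassmannian codes,
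Appl.\ Comput.\ Harmon.\ Anal.\ 65 (2023) 1--39.
Statements and numbering are cited from arXiv:2112.14267 (December 2021).

\bibitem{FickusIJM24}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Totally symmetric Grassmannian codes,
arXiv:2406.19542.

\bibitem{Paley33}
R.~E.~A.~C.~Paley,
On orthogonal matrices,
J.\ Math.\ Phys.\ 12 (1933) 311--320.

\bibitem{Palfy26}
P.~P.~P\'alfy,
Galois's lost proof on $\PSL(2,p)$,
arXiv:2611.06054 (2026).

\bibitem{Welch74}
L.~R.~Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\end{thebibliography}
\end{document}
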